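\documentclass[10pt]{amsart}

\usepackage{amssymb, amsmath, amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb P}
\newcommand{\cc}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\cE}{\mathcal E}
\newcommand{\Oc}{{\mathcal O}_C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\Elm}{\mathrm{Elm}}
\newcommand{\LQ}{LQ_{-e}(W)}
\newcommand{\qf}{Q_F^e}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Lagrangian Quot schemes are irreducible]{A short proof of the irreducibility of\\ Lagrangian Quot schemes over a curve}
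\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a symplectic bundle over a smooth complex projective curve. Cheong, Choe and Hitching showed that for large $e$ the scheme $\LQ$ of Lagrangian subsheaves of degree $-e$ is irreducible, generically smooth and of the expected dimension, its general member being a subbundle, which is stable in genus at least two. We give a short proof, by describing $\LQ$ locally as the solution space of a family of linear systems and counting dimensions. The argument also gives an explicit bound on $e$, and shows that $\LQ$ is a normal local complete intersection.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth connected complex projective curve $C$ of genus $g \ge 0$ and a line bundle $L$ of degree $\ell$ on it. Let $W$ be an $L$-valued \textsl{symplectic bundle} of rank $2n$, that is, a vector bundle with a nondegenerate alternating form $\omega \colon W \otimes W \to L$. A rank $n$ subsheaf on which $\omega$ vanishes is called \textsl{Lagrangian}. The Lagrangian subsheaves of degree $-e$ are the points of the \textsl{Lagrangian Quot scheme} $\LQ$, whose expected dimension is
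\[ d(e) \ := \ (n+1)e + \frac{n(n+1)}{2} (\ell - g + 1) . \]

Popa and Roth \cite[Theorems 6.2 and 6.4]{PR} showed that the ordinary Quot schemes of any vector bundle on $C$ become irreducible in large degree. The symplectic counterpart is due to Cheong, Choe and Hitching.

\begin{theorem}[{\cite[Theorem 4.1]{CCH}}] \label{main}
For every $L$-valued symplectic bundle $W$ there is an integer $e(W)$ with the following property. If $e \ge e(W)$, then $\LQ$ is irreducible and generically smooth of dimension $d(e)$, and its general point is a subbundle of $W$. If $g \ge 2$, this general subbundle is stable.
\end{theorem}

For the open locus of subbundles, Holla \cite{Ho} had earlier obtained irreducibility and generic smoothness, for arbitrary principal bundles, by extending work of Harder over finite fields. The only proof we know for the whole scheme is that of \cite{CCH}, which is adapted to orthogonal bundles in \cite{CCH2}. The purpose of this note is to give a simpler one.

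We keep the starting point of \cite{CCH}. If $F \subset W$ is a Lagrangian subbundle, then a Lagrangian subsheaf generically transverse to $F$ projects to an elementary transformation of $W/F$, and the fibers of this projection are affine spaces. The main work in \cite{CCH} is then to deform an arbitrary Lagrangian subsheaf to a well-behaved one, by means of analytic families of principal parts and general position arguments in an extension space.

We construct no deformations. Instead, we count the linear equations defining the fibers, which shows that every component has dimension at least $d(e)$, whether or not it contains a subbundle (Proposition \ref{equations}). The locus where the equations are dependent turns out to have smaller dimension, so it contains no component. The reason is a cancellation: the elementary transformations with a given cokernel $\tau$ have codimension $\dim \End(\tau)$, while the fibers over them have dimension at most $\dim \End (\tau)$ plus a constant. This pattern of argument is a familiar one; see for example Ellingsrud and Lehn \cite[\S 2]{EL}. We also replace the family of auxiliary subbundles $F$ used in \cite{CCH} by $2^n$ coordinate ones, which makes the study of evaluation maps unnecessary.

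No result of \cite{CCH}, \cite{Ho} or \cite{PR} is used. Besides Riemann--Roch, Serre duality, base change and elementary dimension theory, we need the following textbook facts. The Quot scheme of a bundle $G$ is smooth of dimension $\dim \Hom(E, G/E)$ at a subsheaf $E$ with $\Ext^1(E, G/E) = 0$; stability is an open condition in families (see \cite[\S\S 2.2, 2.3]{HL} for both); and for $g \ge 2$ there are stable bundles of every rank and degree \cite[Chapter 8]{LP}.

Two by-products are recorded in \S \ref{complements}. One is an effective value of $e(W)$, uniform for semistable $W$; a bound of this kind was asked for in \cite[\S 1]{CCH}. The other is that $\LQ$ is a normal local complete intersection, as shown for ordinary Quot schemes by Gangopadhyay and Sebastian \cite{GS}.

\subsection*{Notation} We set $N = \frac{1}{2}n(n+1)$. For a vector bundle $V$ on $C$, we write $V|_x$ for the fiber at $x$, and $\Rat(V)$ for the $\cc(C)$-vector space of rational sections. Subspaces of $\Rat(V)$ correspond bijectively to subbundles of $V$. The least slope of a nonzero quotient bundle of $V$ is $\mu_{\min}(V)$. Pullbacks from $C$ to $T \times C$ are omitted from the notation.

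\section{Lagrangian Quot schemes}

We give $\LQ$ its natural structure as a closed subscheme of the Quot scheme of $W$. Thus a $T$-point is a subsheaf $\cE \subset W$ on $T \times C$ with $T$-flat quotient, fiberwise of rank $n$ and degree $-e$, on which $\omega$ vanishes. Equivalently, it is a vector bundle $\cE$ of this rank and degree with a map $j \colon \cE \to W$, taken up to isomorphism, such that $j^* \omega = 0$ and $j$ is injective as a sheaf map on each fiber of $T \times C \to T$.

For a Lagrangian subbundle $F$, let $\qf \subset \LQ$ be the open subscheme of those $E$ for which $E \to W/F$ is injective, that is, $\Rat(E) \cap \Rat(F) = 0$. These are the open sets used in \cite[\S 4.2]{CCH}. Arnold's atlas of the Lagrangian Grassmannian \cite{Ar}, taken over $\cc(C)$, gives a finite cover which works for all $e$ at once.

\begin{lemma} \label{cover}
There are Lagrangian subbundles $F_I$, indexed by the subsets $I$ of $\{ 1, \ldots, n \}$, and an integer $e_0$, such that the open sets $Q^e_{F_I}$ cover $\LQ$ for every $e$, and have a common point for $e \ge e_0$.
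\end{lemma}

\begin{proof}
Choose a basis $u_1, v_1, \ldots, u_n, v_n$ of $\Rat(W)$ such that the planes $\langle u_i, v_i \rangle$ are pairwise orthogonal. Let $F_I$ be the subbundle spanned by the $u_i$ with $i \in I$ and the $v_i$ with $i \notin I$.

Let $\Lambda \subset \Rat(W)$ be a Lagrangian subspace, and put $A = \langle u_1, \ldots, u_n \rangle$. Choose $I$ so that $A = (\Lambda \cap A) \oplus \langle u_i : i \in I \rangle$. A vector in $\Lambda \cap \Rat(F_I)$ is orthogonal to both summands, so it lies in $A^\perp = A$. It then belongs to both summands, and is zero. This proves the covering statement.

The vectors $u_i + v_i$ span a Lagrangian subbundle $E_0$ generically transverse to every $F_I$. Put $e_0 = -\deg E_0$. For $e \ge e_0$, any subsheaf of colength $e - e_0$ in $E_0$ is a common point.
\end{proof}

\section{Symplectic extensions and liftings} \label{liftings}

Throughout this section we fix a Lagrangian subbundle $F$, giving an extension
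\[ 0 \ \to \ F \ \to \ W \ \to \ G \ \to \ 0 . \]
We identify $F$ with $G^* \otimes L$ by $f \mapsto \omega(f, \cdot)$. Let $S = L \otimes \Sym^2 G^* \cong L^{-1} \otimes \Sym^2 F$ be the bundle of $L$-valued symmetric bilinear forms on $G$, and put
\[ h \ := \ h^1(S) \ = \ \dim \Hom(S, K_C), \qquad t \ := \ e + \deg G . \]
We assume $t \ge 0$. Since $\chi(S) = N(\ell - g + 1) - (n+1) \deg G$, we have
\begin{equation} d(e) \ = \ nt + t + \chi(S) . \label{expdim} \end{equation}
Let $B = \Elm^t(G)$ be the Quot scheme of subsheaves $E \subset G$ of colength $t$. Projection to $G$ defines a morphism
\[ \rho \colon \qf \ \to \ B . \]
By the description of $T$-points above, a $T$-point of $\qf$ is the same as a $T$-point $\cE \subset G$ of $B$ together with a lifting $j \colon \cE \to W$ of the inclusion such that $j^* \omega = 0$.

\subsection{Elementary transformations}

Let $E \in B$, and let $x_1, \ldots, x_r$ be the distinct points in the support of $\tau = G/E$. Then
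\[ \tau \ \cong \ \bigoplus_{k=1}^r \bigoplus_{i=1}^n \Oc / \fm_{x_k}^{a_{ki}}, \qquad a_{k1} \ge \cdots \ge a_{kn} \ge 0, \qquad \sum_{k,i} a_{ki} = t . \]
The unordered list $\lambda$ of the $r$ partitions $(a_{k1}, \ldots, a_{kn})$ is the \textsl{type} of $E$. There are finitely many types. Call $x_k$ \textsl{simple} if $\tau$ has length one there. The type determines $r$, the number $m$ of simple points, and
\[ \eps \ := \ \dim \End(\tau) \ = \ \sum_k \sum_{i,j} \min (a_{ki}, a_{kj}) . \]
We have $r \le t \le \eps$. There is exactly one type with $r = t$, and it has $m = \eps = t$.

For $\theta \in \Hom(S, K_C)$, let $Z_\theta$ be the set of points $(x, \eta)$ in the total space of $G^*$ such that $\theta$ annihilates $L|_x \otimes \eta^2$. Since squares span $\Sym^2 G^*|_x$, this is a proper closed subset when $\theta \ne 0$. At a simple point $x$, the map $G|_x \to \tau_x$ determines a nonzero covector $\eta_x \in G^*|_x$ up to a scalar.

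\begin{definition}
A point $E \in B$ is \textsl{special} if there is a nonzero $\theta \in \Hom(S, K_C)$ such that $(x, \eta_x) \in Z_\theta$ for all simple points $x$ of $G/E$.
\end{definition}

\begin{lemma} \label{strata} \quad
\begin{enumerate}
\item[(a)] The points of type $\lambda$ form an irreducible constructible set $B_\lambda \subset B$ of dimension $nt + r - \eps$.
\item[(b)] The special points of $B_\lambda$ form a constructible set of dimension at most $\dim B_\lambda - m + h - 1$.
\item[(c)] The scheme $B$ is smooth and irreducible of dimension $nt$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Y_k$ be the total space of the vector bundle over $C$ whose fiber at $x$ is $\Hom(G, \bigoplus_i \Oc/\fm_x^{a_{ki}})$. Let $Y \subset Y_1 \times \cdots \times Y_r$ be the nonempty open set where the $r$ points are distinct and the $r$ maps are surjective. It is irreducible of dimension $r + nt$. Taking the common kernel of the maps gives a morphism $Y \to B$ with image $B_\lambda$. A point of the fiber over $E$ consists of a suitable ordering of the support of $\tau$ and an isomorphism of $\tau$ with the direct sum displayed above. So each nonempty fiber has dimension $\dim \Aut(\tau) = \eps$.

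(b) For each of the $m$ indices $k$ belonging to simple points, $Y_k$ is the total space of $G^*$. Consider the closed subset of $\pp \Hom(S, K_C) \times Y$ of pairs $([\theta], y)$ such that these $m$ components of $y$ lie in $Z_\theta$. Its fiber over any $[\theta]$ has dimension at most $\dim Y - m$, because the conditions concern different factors. Hence its image in $Y$ is closed of dimension at most $\dim Y - m + h - 1$. This image is the full preimage of the set of special points, and we subtract $\eps$ as in (a).

(c) We have $\Ext^1(E, \tau) = 0$ and $\dim \Hom(E, \tau) = nt$, so $B$ is smooth of pure dimension $nt$. By (a), the irreducible set $B_\lambda$ with $r = t$ has complement of smaller dimension.
\end{proof}

\subsection{Symmetric forms with poles}

For $E \in B$, let $S_E \supset S$ be the sheaf of rational $L$-valued symmetric forms $\beta$ on $G$ with $\beta(E, G) \subset L$. Equivalently, $S_E$ is the sheaf of maps $E \to F = G^* \otimes L$ which induce a symmetric form on $E$. This is the sheaf $S_\gamma$ of \cite[\S 3.3]{CCH}. When all points are simple, the vanishing of $H^1$ in the next proof is the criterion of \cite[\S 3.4]{CCH}.

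\begin{lemma} \label{fibers}
For every $E \in B$ we have $h^0(S_E) \le \chi(S) + \eps + h$. If $E$ is not special, then $h^0(S_E) \le \chi(S) + \eps$.
\end{lemma}

\begin{proof}
Near $x_k$, trivialize $L$, and choose a uniformizer $z$ and a frame $g_1, \ldots, g_n$ of $G$ such that the $z^{a_{ki}} g_i$ form a frame of $E$. Then $S_E$ consists of the symmetric matrices whose $(i,j)$ entry has a pole of order at most $\min(a_{ki}, a_{kj})$. Hence $S_E$ is a vector bundle, and
\begin{equation} \chi(S_E) - \chi(S) \ = \ \sum_k \sum_{i \le j} \min(a_{ki}, a_{kj}) \ \le \ \eps . \label{length} \end{equation}

As $S_E / S$ is torsion, restriction embeds $H^1(S_E)^* = \Hom(S_E, K_C)$ in $\Hom(S, K_C)$. So $h^1(S_E) \le h$. At a simple point $x$, the form $z^{-1} (g_1^*)^2$ is a local section of $S_E$, and $g_1^*(x)$ is a nonzero multiple of $\eta_x$. If $\theta \colon S \to K_C$ extends to $S_E$, then $\theta((g_1^*)^2)$ is divisible by $z$, so $(x, \eta_x) \in Z_\theta$. Therefore $h^1(S_E) = 0$ unless $E$ is special.
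\end{proof}

\subsection{Equations for isotropic liftings}

Isotropy of a map $E \to W$ is the vanishing of an element of $H^0(L \otimes \wedge^2 E^*)$, a point of view also used for virtual classes in \cite{Si}. For liftings of a fixed $E \subset G$ this condition is affine-linear. We allow auxiliary poles in order to keep the numbers of unknowns and equations constant as $E$ varies.

\begin{prop} \label{equations}
Every point of $B$ has an open neighborhood $U$ over which there is an isomorphism of schemes
\[ \rho^{-1}(U) \ \cong \ \{ (E, \beta) \in U \times \bA^q \ : \ M(E) \beta = b(E) \} , \]
where $M$ is a $p \times q$ matrix and $b$ a column of regular functions on $U$, and
\[ q - p \ = \ \chi(S) + t, \qquad \Ker M(E) \ \cong \ H^0(S_E) \quad \text{for all } E \in U . \]
In particular, every component of $\qf$ has dimension at least $d(e)$.
\end{prop}

\begin{proof}
For the given point $E$, choose an effective divisor $D$ disjoint from the support of $G/E$, of degree so large that
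\[ H^1(E^* \otimes F(D)) \ = \ H^1(L(D) \otimes \wedge^2 E^*) \ = \ 0 . \]
The disjointness and the vanishing persist on an affine neighborhood $U$. Let $\cE$ be the universal subsheaf on $U \times C$. The direct images on $U$ of $\cE^* \otimes F(D)$ and $L(D) \otimes \wedge^2 \cE^*$ are locally free and commute with base change. Shrinking $U$, we take them to be free.

Put $W' = W + F(D) \subset W(D)$. This is an extension of $G$ by $F(D)$, and $W'/W = F(D)/F$. Since $F$ is isotropic, $\omega$ extends to an $L(D)$-valued form on $W'$. As $U$ is affine, $H^1(U \times C, \cE^* \otimes F(D)) = 0$, so the inclusion $\cE \subset G$ has a lifting $j_0 \colon \cE \to W'$. After any base change $T \to U$, the liftings to $W'$ are the maps $j = j_0 + \beta$ with $\beta \colon \cE \to F(D)$. They are therefore represented by $U \times \bA^q$, where
\[ q \ = \ \chi(E^* \otimes F) + n^2 \deg D . \]
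The subscheme $\rho^{-1}(U)$ is defined by two conditions.

(i) \emph{The lifting $j$ is isotropic.} Regarding $\beta$ as an $L(D)$-valued pairing of $\cE$ with $G$, and using the isotropy of $F$ again, we have
\[ (j^* \omega)(s, s') \ = \ (j_0^* \omega)(s, s') + \beta(s, s') - \beta(s', s) . \]
So $j^* \omega = 0$ is a system of $\chi(L \otimes \wedge^2 E^*) + \binom{n}{2} \deg D$ affine-linear equations in $\beta$.

(ii) \emph{The lifting $j$ takes values in $W$.} This says that the induced map $\bar{\jmath} \colon \cE \to F(D)/F$ vanishes. Since $\cE = G$ near $D$, we may regard $\bar{\jmath}$ as a bilinear form on $G|_D$ with values in $L(D)/L$, depending affine-linearly on $\beta$. Writing $j(s)$ and $j(s')$ locally as sums of sections of $W$ and $F(D)$, we find
\[ (j^* \omega)(s, s') \ \equiv \ \bar{\jmath}(s, s') - \bar{\jmath}(s', s) \pmod{L} . \]
Thus, over any $T$, condition (i) forces $\bar{\jmath}$ to be symmetric. It remains only to require that the symmetric part of $\bar{\jmath}$ vanish, which is $N \deg D$ further affine-linear equations.

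Let $M\beta = b$ be the combined system, with $p$ equations. As $\binom{n}{2} + N = n^2$,
\[ q - p \ = \ \chi(E^* \otimes F) - \chi(L \otimes \wedge^2 E^*) . \]
With $G$ in place of $E$, the right side would be $\chi(S)$, and lowering the degree by $t$ adds $nt - (n-1)t = t$. The homogeneous system $M(E) \beta = 0$ says that $\beta$ is symmetric and maps $E$ into $F$, so its solution space is $H^0(S_E)$.

Finally, $p$ equations in the smooth variety $U \times \bA^q$ cut out components of dimension at least $nt + q - p$, which is $d(e)$ by (\ref{expdim}).
\end{proof}

\section{Irreducibility of Lagrangian Quot schemes}

We now prove Theorem \ref{main}, in the following more precise form.

\begin{theorem} \label{precise}
Let $F_I$ and $e_0$ be as in Lemma \ref{cover}, and let $e_1 \ge e_0$ be an integer such that
\[ e_1 + \deg (W/F_I) \ \ge \ 4 \, h^1(L^{-1} \otimes \Sym^2 F_I) \quad \text{for all } I . \]
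\begin{enumerate}
\item[(a)] For $e \ge e_1$, the scheme $\LQ$ is irreducible and generically smooth of dimension $d(e)$.
\item[(b)] For $e > e_1$, its general point is a subbundle of $W$.
\item[(c)] If $g \ge 2$, $e \ge e_1$ and $e > n(2g - 1 - \mu_{\min}(W))$, its general point is a stable bundle.
\end{enumerate}
\end{theorem}

\subsection{The dimension count}

We first treat a single open set $\qf$, keeping the notation of \S \ref{liftings}. The next proof takes the place of the deformation argument in \cite[\S 4.3]{CCH}.

\begin{prop} \label{chart}
If $t \ge 4h$, then $\qf$ is irreducible and generically smooth of dimension $d(e)$, and $\rho \colon \qf \to B$ is dominant.
\end{prop}

\begin{proof}
By Proposition \ref{equations} we always have $h^0(S_E) \ge \chi(S) + t$, with equality exactly when $M(E)$ is surjective. So equality defines an open set $B^\circ \subset B$, over which $\rho$ is a Zariski locally trivial fibration in affine spaces of dimension $\chi(S) + t$. By Lemma \ref{fibers}, the set $B^\circ$ contains every nonspecial point with $r = t$. Such points exist by Lemma \ref{strata} (b), since for this type $m = t \ge h$. Hence $\rho^{-1}(B^\circ)$ is nonempty, smooth and irreducible of dimension $d(e)$, and dominates $B$.

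Every component of $\qf$ has dimension at least $d(e)$. It therefore suffices to show that the complement of $\rho^{-1}(B^\circ)$ has dimension less than $d(e)$. The fiber of $\rho$ over $E$ is empty or has dimension $h^0(S_E)$, so we need only add the estimates of Lemmas \ref{strata} and \ref{fibers} for each type $\lambda$.

The preimage of the nonspecial part of $B_\lambda$ has dimension at most
\begin{equation} (nt + r - \eps) + (\chi(S) + \eps) \ = \ d(e) - (t - r) . \label{nonspecial} \end{equation}
This is less than $d(e)$ unless $r = t$, in which case that part lies in $B^\circ$.

The preimage of the special part of $B_\lambda$ has dimension at most
\begin{multline} (nt + r - \eps - m + h - 1) + (\chi(S) + \eps + h) \\ = \ d(e) - 1 - (t - r + m - 2h) . \label{special} \end{multline}
Each of the $r - m$ nonsimple points contributes at least $2$ to the length $t$. Hence $t - r + m \ge t/2 \ge 2h$, and (\ref{special}) is also less than $d(e)$.
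\end{proof}

\subsection{Proof of Theorem \ref{precise}}

(a) By Lemma \ref{cover} and Proposition \ref{chart}, the scheme $\LQ$ is a union of irreducible, generically smooth open sets of dimension $d(e)$ which have a point in common.

(b) We compare dimensions in consecutive degrees, much as in \cite[\S 6]{PR}. A nonsaturated $E \in \LQ$ has colength one in some subsheaf $E'$ of its saturation, and $E'$ is a point of $LQ_{-(e-1)}(W)$. Thus $E$ is determined by $E'$, a point $x \in C$ and a hyperplane in $E'|_x$. These data form a $\pp^{n-1}$-bundle over $LQ_{-(e-1)}(W) \times C$. By (a) applied to $e - 1$, its image in $\LQ$ has dimension at most $d(e-1) + n = d(e) - 1$.

(c) Let $F$ be any one of the $F_I$, and $G = W/F$. Since $\rho$ is dominant and does not change the isomorphism class of $E$, and stability is open, it is enough to find one stable point of the irreducible variety $B$. Let $V$ be a stable bundle of rank $n$ and degree $-e$, and let $x \in C$. The stable bundle $V \otimes K_C(x)$ has slope $-e/n + 2g - 1 < \mu_{\min}(W) \le \mu_{\min}(G)$, so
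\[ H^1(V^* \otimes G(-x))^* \ = \ \Hom(G, V \otimes K_C(x)) \ = \ 0 . \]
An isomorphism $V|_x \to G|_x$ therefore extends to a map $V \to G$. This map is injective, and its image is the required point of $B$. \qed

\subsection{Two complements} \label{complements}

Theorem \ref{main} is now proved. We end with two further consequences of the argument.

\begin{cor}
For $e > e_1$, the scheme $\LQ$ is an integral normal local complete intersection.
\end{cor}

\begin{proof}
Work on $\qf$ with $F = F_I$, so that $t > 4h$. The $p$ equations of Proposition \ref{equations} cut out a subscheme of codimension $p$, so $\qf$ is a local complete intersection. By Serre's criterion, it suffices to show that the complement of the smooth open set $\rho^{-1}(B^\circ)$ has codimension at least two.

As $t > 4h$, the bound (\ref{special}) is at most $d(e) - 2$. For nonspecial $E$, put $\nu = \sum_k \sum_{i<j} \min(a_{ki}, a_{kj})$. Then $\eps = t + 2\nu$, while $h^0(S_E) = \chi(S) + t + \nu$ by (\ref{length}) and the vanishing of $h^1(S_E)$. If $\nu = 0$, then $E \in B^\circ$. If $\nu > 0$, then $r < t$, and (\ref{nonspecial}) improves to $d(e) - (t - r) - \nu \le d(e) - 2$.
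\end{proof}

\begin{cor}
Let $c$ be the least integer greater than $2g - 1 - \mu_{\min}(W)$, and put $\delta = 2c + \ell$. Then Theorem \ref{main} holds with
\[ e(W) \ = \ nc + 2n(n+1) \bigl( g + (2n-1) \delta \bigr) + 1 . \]
If $W$ is a semistable vector bundle, the conclusions of that theorem hold whenever $e + \frac{1}{2} n \ell > 16 n^2 (n+1) g$.
\end{cor}

\begin{proof}
Let $P$ be a line bundle of degree $c$. Then $W \otimes P$ is globally generated. Choose sections $s_1, \ldots, s_{2n}$ whose values at one point form a symplectic basis, with hyperbolic pairs $(s_{2k-1}, s_{2k})$. The $\omega(s_i, s_j)$ are sections of $R = L \otimes P^2$, not all zero, so $\delta = \deg R \ge 0$.

In Lemma \ref{cover}, take $u_k$ and $v_k$ to be the orthogonal projections of $s_{2k-1}$ and $s_{2k}$ to $\langle s_1, \ldots, s_{2k-2} \rangle^\perp$, using a rational trivialization of $P$. By Cramer's rule, they become regular sections of $W \otimes P \otimes R^{2k-2}$ after multiplication by $\det ( \omega(s_i, s_j) )_{i, j \le 2k-2}$. Hence $E_0$ and each $F_I$ contain a copy of $\bigoplus_{k=1}^n P^{-1} \otimes R^{2-2k}$. It follows that $e_0 \le nc + n(n-1)\delta$, and that
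\[ h^1(L^{-1} \otimes \Sym^2 F_I) \ \le \ \sum_{i \le j} h^1(R^{3 - 2i - 2j}) \ \le \ N \bigl( g + (2n-1) \delta \bigr) , \]
since a line bundle of degree $-a \le 0$ has $h^1 \le g + a$. Also $\deg (W/F_I) \ge -nc$, because $(W/F_I) \otimes P$ is globally generated. So $e_1 = e(W) - 1$ is admissible in Theorem \ref{precise}, and the inequality in part (c) follows from $e \ge nc$.

If $W$ is semistable, then $\mu_{\min}(W) = \ell/2$. Thus $\delta \le 4g$ and $nc + \frac{1}{2} n\ell \le 2ng$, which gives
\[ e_1 + \tfrac{1}{2} n \ell \ \le \ 2ng + 2n(n+1)(8n-3) g \ \le \ 16 n^2 (n+1) g . \qedhere \]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} V.\ I.\ Arnold, \textsl{Characteristic class entering in quantization conditions}, Funct.\ Anal.\ Appl.\ \textbf{1} (1967), 1--13.

\bibitem{CCH} D.\ Cheong, I.\ Choe and G.\ H.\ Hitching, \textsl{Irreducibility of Lagrangian Quot schemes over an algebraic curve}, Math.\ Z.\ \textbf{300} (2022); arXiv:1804.00052. Numbering refers to the arXiv version.

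\bibitem{CCH2} D.\ Cheong, I.\ Choe and G.\ H.\ Hitching, \textsl{Isotropic Quot schemes of orthogonal bundles over a curve}, arXiv:2006.09528.

\bibitem{EL} G.\ Ellingsrud and M.\ Lehn, \textsl{Irreducibility of the punctual quotient scheme of a surface}, Ark.\ Mat.\ \textbf{37} (1999), 245--254; arXiv:alg-geom/9704016.

\bibitem{GS} C.\ Gangopadhyay and R.\ Sebastian, \textsl{Picard groups of some Quot schemes}, arXiv:2210.17179.

\bibitem{Ho} Y.\ I.\ Holla, \textsl{Parabolic reductions of principal bundles}, arXiv:math/0204219.

\bibitem{HL} D.\ Huybrechts and M.\ Lehn, \textsl{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem{LP} J.\ Le Potier, \textsl{Lectures on vector bundles}, Cambridge University Press, 1997.

\bibitem{PR} M.\ Popa and M.\ Roth, \textsl{Stable maps and Quot schemes}, Invent.\ Math.\ \textbf{152} (2003), 625--663.

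\bibitem{Si} S.\ Sinha, \textsl{The virtual intersection theory of isotropic Quot schemes}, arXiv preprint, 2021.

\end{thebibliography}

\end{document}
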